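# The exact explosion time of the stochastic heat equation on the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for global existence of the stochastic heat equation on $\mathbb R$ with superlinear drift and space-time white noise. It is not Osgood's condition, and it depends on the growth of the noise coefficient. When it fails, the solution becomes infinite everywhere. For sublinear noise coefficients, and for linear ones under a mild assumption on the drift, this happens at an explicit deterministic time that does not depend on the noise intensity. Before that time we prove well-posedness and the Freidlin–Wentzell large deviation principle, also for superlinear noise coefficients.

## 1. Introduction

We study

$$
\partial_tu=\tfrac12\partial_x^2u+b(u)+\sigma(u)\,\xi\quad\text{on }(0,\infty)\times\mathbb R,\qquad \xi=\sqrt\varepsilon\,\dot W+\varphi. \tag{1}
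$$

Here $\dot W$ is space-time white noise, and $u(0)=u_0$ is deterministic, bounded and continuous. The deterministic control $\varphi\in L^2$ is used only for large deviations, and is zero unless stated otherwise.

A *solution on $[0,\tau]$*, for a bounded stopping time $\tau$, is a continuous adapted field that satisfies (1) in mild form up to $\tau$ and obeys

$$
\sup_{t\le\tau,\ x\in\mathbb R}e^{-|x|}\big(|u|+|b(u)|+|\sigma(u)|\big)<\infty\quad\text{a.s.}
$$

We write $(\mathcal C,d)$ for the Polish space $C([0,T],C_{tem})$. Its topology is given by the norms $\sup_{t,x}e^{-\lambda|x|}|u(t,x)|$, $\lambda>0$.

### 1.1 Previous results

On a bounded interval, global existence is governed by Osgood's condition $\int^\infty dz/b(z)=\infty$ [BG, DKZ, FN, S2, JO]. On the line, solutions are typically unbounded in space, and the known results leave a gap.

**Explosion.** Suppose $\int^\infty dz/b<\infty$. Foondun, Khoshnevisan and Nualart [FKN] proved instantaneous explosion everywhere when $\sigma$ is bounded above and away from zero. Joseph and Ovhal [JO] proved instantaneous explosion for a class of unbounded $\sigma$. They obtained explosion everywhere for $\sigma(z)=z$ and $b(z)=z\log^p(1+z)$ with $p>4$.

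**Existence.** Shang and Zhang [SZ] treated $b=O(|z|\log|z|)$ with bounded $\sigma$. Chen, Foondun, Huang and Salins [CFHS] treated Osgood drifts and unbounded $\sigma$, assuming $b(0)=\sigma(0)=0$ and $u_0\in L^p\cap L^\infty$, so that the solution stays bounded in space.

For additive noise, Salins [S1] proved global existence when the flow of $y'=b(y)$ from $y(0)=r$ is at most $C_t\exp\exp(r^{\nu_t})$ with $\nu_t<2$. He expected that Osgood's condition alone does not suffice, and left the construction of a counterexample open.

**Large deviations.** Li, Shang and Zhai [LSZ] proved the large deviation principle (LDP) in the setting of [SZ] and for Lipschitz coefficients. Zhang and Qian [ZQ] treated a class of locally Lipschitz coefficients of linear growth.

### 1.2 New results

A *growth function* is a function $h(z)=zg(z)$ on some $[z_0,\infty)$, $z_0\ge1$, where $g\ge1$ is continuous, nondecreasing and unbounded. We consider three types of growth $\varsigma$ for the noise coefficient, each with a scale $m_c(R)$.

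| Type | $\varsigma(z)$ | $m_c(R)$ |
|---|---|---|
| I | $(1+\lvert z\rvert)^\gamma$, with $0\le\gamma<1$ | $c(\log R)^{1/(2-2\gamma)}$ |
| II | $1+\lvert z\rvert$ (that is, $\gamma=1$) | $\exp(c(\log R)^{2/3})$ |
| III | $(1+\lvert z\rvert)\log^{1/4}(e+\lvert z\rvert)$ | $R^c$ |

In type III we always assume $g(z)/\log z\to\infty$. Define

$$
T(c)=\liminf_{R\to\infty}\int_{m_c(R)}^{e^R}\frac{dz}{h(z)},\qquad T_-=\inf_{c>0}T(c),\qquad T_+=\sup_{c>0}T(c).
$$

In type I, and whenever $g(z)/\log z\to\infty$, the integral of $1/h$ between $m_c(R)$ and $m_{c'}(R)$ tends to zero. Then $T_-=T_+$, and we call this number $T^*$.

For continuous $b$ bounded below, put

$$
b_n(z)=\inf_{z'}\{b(z')\wedge n+n|z-z'|\}. \tag{2}
$$

These bounded Lipschitz functions increase to $b$, locally uniformly. If $\sigma$ is Lipschitz, the solutions with drift $b_n$ increase to a field $\underline u$ with values in $(-\infty,\infty]$. As in [FKN], we call it the *minimal solution*. It lies below every solution (Section 6).

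**Theorem 1 (sharp criterion and explosion time).** *Let $b$ be continuous, bounded on $(-\infty,0]$, and equal to a growth function $h$ for large $z$. Let $\sigma$ be Lipschitz. Suppose that for some $\gamma\in[0,1]$ and $K\ge1$,*

$$
|\sigma(z)|\le K(1+|z|)^\gamma\ \text{ for all }z,\qquad |\sigma(z)|\ge K^{-1}(1+|z|)^\gamma\ \text{ for }z\ge\inf u_0 .
$$

*Then the following hold for every $\varepsilon>0$.*

*(a) For every $T<T_-$, the field $\underline u$ is a solution on $[0,T]$ with paths in $\mathcal C$.*

*(b) Almost surely, $\underline u(t,x)=\infty$ for all $t>T_+$ and all $x$. If $T_-<\infty$, the same holds after some finite deterministic time.*

*(c) A global solution exists if and only if $T_-=\infty$.*

*In particular, the explosion time is exactly*

$$
T^*=\liminf_{r\to\infty}\int_r^{\exp\exp(r^{2-2\gamma})}\frac{dz}{b(z)}\qquad\text{if }\gamma<1,
$$

$$
T^*=\liminf_{r\to\infty}\int_r^{\exp\exp((\log r)^{3/2})}\frac{dz}{b(z)}\qquad\text{if }\gamma=1\text{ and }\frac{b(z)}{z\log z}\to\infty .
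$$

If $\int^\infty dz/b<\infty$, then $T_+=0$. So every such drift in our class causes instantaneous explosion everywhere, including for $\sigma(z)=z$ with $\inf u_0>0$.

**Example.** Let $b(z)=\max(z,0)$ for $z\le e$, and $b(z)=z\,b(\log z)$ for $z\ge e$. Thus

$$
b(z)=z\cdot\log z\cdot\log\log z\cdots,
$$

where the product runs over all iterated logarithms exceeding $1$. The function $F(z)=\int_1^zdy/b(y)$ satisfies $F(e^r)=F(r)+1$ for $r\ge1$, as one sees by differentiating. So Osgood's condition holds, and the noiseless equation has a global solution.

Since $b(z)/(z\log z)\to\infty$, we also have $F(r^p)-F(r)\to0$ for every $p>0$. Theorem 1 therefore gives, for every $\varepsilon>0$:

- for $\sigma\equiv1$, the solution explodes everywhere at time **exactly $2$**;
- for $\sigma(z)=z$ and $u_0\equiv1$, it explodes everywhere at time **exactly $1$**.

This confirms Salins's expectation. The drift equal to $(1+F)b$ for large $z$ also satisfies Osgood's condition, and has $T^*=0$.

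The second theorem needs no sign, monotonicity or nondegeneracy of the coefficients. It assumes

$$
|b(z)|\le h(|z|\vee z_0),\qquad|\sigma(z)|\le K\varsigma(z), \tag{G}
$$

and, for $|z|,|z'|\le y$,

$$
|b(z)-b(z')|\le\Big(\Lambda(y)+K\log_+\tfrac1{|z-z'|}\Big)|z-z'|,\qquad|\sigma(z)-\sigma(z')|\le\Lambda(y)^{1/4}|z-z'|. \tag{L}
$$

Here $\Lambda$ is nondecreasing, and $\Lambda(y)\le(g(Ky)+\log y)^K$ for large $y$. Condition (L) holds for every convex $b$ in Theorem 1, because $b'(y)\le2g(2y)$ for large $y$.

Call a solution *regular* if $\sup_{t,x}(1+|x|)^{-q}\Lambda(|u|)<\infty$ a.s. for some $q<2$. If $\Lambda(y)=O(\log^qy)$ with $q<2$, every solution is regular. This is the case in the Example.

**Theorem 2 (well-posedness and large deviations).** *Assume (G), of any of the three types, and (L). Let $T<T_-$.*

*(a) For each $\varepsilon\in[0,1]$ and $\varphi\in L^2([0,T]\times\mathbb R)$, equation (1) has exactly one regular solution on $[0,T]$. Its paths lie in $\mathcal C$.*

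*(b) Let $u^\varepsilon$ be the solution with $\varphi=0$, and $Y^\varphi$ the solution with $\varepsilon=0$. Then $u^\varepsilon$ satisfies the LDP in $\mathcal C$ with speed $1/\varepsilon$ and good rate function*

$$
I(f)=\inf\{\tfrac12\|\varphi\|_{L^2}^2:\ Y^\varphi=f\}.
$$

When Theorem 1 applies and $T_-=T_+$, no horizon $T>T_-$ is possible.

**Corollary 3.** *Let $\log_j$ denote the $j$-fold logarithm. Suppose that, for some $j$,*

$$
b(z)=O(|z|\log|z|\cdots\log_j|z|),\qquad\sigma(z)=O(|z|\log^{1/4}|z|),
$$

*and that (L) holds with $\Lambda(y)=O(\log^qy)$, $q<2$. Then (1) has a unique global solution, and the LDP holds on every $[0,T]$.*

Indeed, take $j\ge2$ and $h(z)=Cz\log z\cdots\log_jz$. Then $T_-=\infty$ in type III, since $\log_{j+1}(e^R)-\log_{j+1}(R^c)\to\infty$. For bounded initial data, the corollary removes the boundedness of $\sigma$ from [SZ] and [LSZ]. It reaches the growth rates that Dalang, Khoshnevisan and Zhang [DKZ] treated on an interval.

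We make no claim about the instant $t=T^*$, or about sharpness in type III.

### 1.3 The mechanism

Within distance $R$ of the origin, the noise creates peaks of height about $m_c(R)$. For $b=0$ and $\gamma\in\{0,1\}$ these heights were found in [CJK]. A peak then grows like a solution of $y'=b(y)$. Once its height is exponential in a power of $R$, it invades the origin in negligible time.

Our existence proof uses a time-dependent barrier, in the spirit of the weights of [SZ] and [S1]. Our explosion proof moves from level to level, as in [M] and [JO]. To produce the first peak, we plant it by a change of measure and show that the planting is undetectable. This second-moment argument comes from signal detection [IS].

## 2. Linear estimates

Let $p_t$ and $P_t$ be the heat kernel and semigroup, and let $\|\cdot\|_k$ be the $L^k(\Omega)$ norm. For predictable fields $B$ and $\Sigma$, put

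$$
\mathcal DB(t,x)=\int_0^tP_{t-s}B(s)(x)\,ds,\qquad\mathcal S\Sigma(t,x)=\int_0^t\!\!\int p_{t-s}(x-y)\Sigma(s,y)\,\xi(ds\,dy).
$$

The Burkholder–Davis–Gundy inequality [Kh], with Minkowski and Cauchy–Schwarz, gives for $k\ge2$

$$
\Big\|\iint\Phi\,d\xi\Big\|_k\le\nu\Big(\iint\|\Phi\|_k^2\Big)^{1/2},\qquad\nu:=2\sqrt{k\varepsilon}+\|\varphi\|_{L^2}. \tag{3}
$$

We use the standard Lipschitz theory [Kh, Sh], which follows from (3) by Picard iteration. Let the coefficients be predictable functions of $(\omega,t,x,z)$, uniformly Lipschitz in $z$. Suppose their values at $z=0$ and the initial datum have $L^k$ norms $O(e^{|x|})$. Then there is a unique solution with such norms, and the norms are bounded if those of the data are. Uniqueness also holds up to stopping times.

**Lemma 4.** *Let $w(x)=\cosh(\theta(x-x_0))$ and $\delta\in(0,1]$. Let $a,\lambda\ge0$ and $\rho>0$ be continuous functions on $[0,T]$, with $\rho\in C^1$ and $\rho'\ge(1+\delta)a\rho$. Suppose that $X=X_0+\mathcal DB+\mathcal S\Sigma$, that $\|X\|_k/w$ is bounded, and that*

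$$
\|X_0\|_k\le\rho w,\qquad\|B\|_k\le a\|X\|_k+\rho w,\qquad\|\Sigma\|_k\le\lambda(\|X\|_k+\rho w).
$$

*Suppose $\alpha\ge1$ satisfies*

$$
\nu^2\int_0^t\frac{\lambda(s)^2}{\sqrt{4\pi(t-s)}}\,\frac{\rho(s)^2}{\rho(t)^2}\,e^{-2\alpha(t-s)}\,ds\le\frac{\delta^2}{16}\qquad(t\le T). \tag{4}
$$

*Then $\|X(t,x)\|_k\le(9/\delta)\,e^{(\alpha+\theta^2/2)t}\rho(t)w(x)$. If $\lambda$ is constant, (4) holds with $\alpha=1+(4\nu\lambda/\delta)^4$.*

*Proof.* We have $P_tw=e^{\theta^2t/2}w$ and

$$
\int p_t(x-y)^2w(y)^2dy\le(4\pi t)^{-1/2}e^{\theta^2t}w(x)^2.
$$

Put $E(t)=e^{(\alpha+\theta^2/2)t}\rho(t)$ and $\mathcal N=\sup\|X\|_k/(Ew)$. Since $\int_0^ta\rho\le\rho(t)/(1+\delta)$,

$$
\|\mathcal DB\|_k\le\Big(\frac{\mathcal N}{1+\delta}+\frac1\alpha\Big)Ew.
$$

By (3) and (4), $\|\mathcal S\Sigma\|_k\le\frac\delta4(\mathcal N+1)Ew$. Hence

$$
\mathcal N\le2+\frac{\mathcal N}{1+\delta}+\frac\delta4(\mathcal N+1),
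$$

which gives $\mathcal N\le9/\delta$. The last assertion follows from $\int_0^\infty(4\pi s)^{-1/2}e^{-2\alpha s}ds=(8\alpha)^{-1/2}$. ∎

**Lemma 5.** *Let $k\ge16$ and $t\le T$. Suppose $\|B\|_k+\nu\|\Sigma\|_k\le M\cosh(x-x_0)$ on $[0,t]\times\mathbb R$. Then $Z=\mathcal DB+\mathcal S\Sigma$ has a continuous version. For every rectangle $Q\subset[0,t]\times[x_0-2,x_0+2]$ with sides at most $\eta$,*

$$
\|\operatorname{osc}_QZ\|_k\le C_TM\eta^{1/4},
$$

*where $C_T$ does not depend on $k$.*

*Proof.* Inequality (3) and the usual $L^1$ and $L^2$ increment bounds for the heat kernel give

$$
\|Z(s,x)-Z(s',x')\|_k\le C_TM(|s-s'|+|x-x'|)^{1/4}.
$$

The weight causes no difficulty: it is bounded within distance $3$ of $x_0$, and beyond that the kernel and its derivatives have Gaussian decay. Dyadic chaining bounds the oscillation by $C_TM\sum_n4^{n/k}(2^{-n}\eta)^{1/4}$. This series converges uniformly in $k\ge16$. ∎

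We also need the classical comparison principle with random forcing. We recall the argument of [DP].

**Lemma 6.** *Let $u_1,u_2$ solve Lipschitz equations from time $t_0$, with the same $\sigma$, with $\varphi=0$, and with drifts $\beta_1\le\beta_2$. Then $u_1\le u_2$ a.s. on the event $G=\{u_1(t_0,\cdot)\le u_2(t_0,\cdot)\}$.*

*Proof.* The field $Z=1_G(u_2-u_1)$ solves

$$
\partial_tZ=\tfrac12\partial_x^2Z+a_1Z+f+a_2Z\dot W,
$$

where $a_1,a_2$ are bounded predictable difference quotients, $f\ge0$ and $Z(t_0)\ge0$.

Define $Z^n$ by projecting the noise onto the first $n$ elements of an orthonormal basis of bounded functions, and truncating $f$ and $Z(t_0)$ at height $n$ and to $|x|\le n$. This is an equation in $L^2(\mathbb R)$ driven by finitely many Brownian motions. Itô's formula for $\|Z^n_-\|_{L^2}^2$ and Gronwall's lemma give $Z^n\ge0$ [Kr].

By Itô's isometry, $\Delta_n(t)=\int\mathbb E|Z^n-Z|^2e^{-3|x|}dx$ satisfies

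$$
\Delta_n(t)\le o_n(t)+C\int_{t_0}^t(t-s)^{-1/2}\Delta_n(s)\,ds,
$$

where $o_n\to0$ boundedly, by dominated convergence. Thus $\Delta_n\to0$ and $Z\ge0$. ∎

## 3. The barrier

Fix $T<T_-$, and choose $\delta\in(0,1]$ with $(1+\delta)T+2\delta<T_-$. For $c>0$ and large $r$, define $U(t,r)$ by

$$
\int_{m_c(r)}^{U(t,r)}\frac{dz}{h(z)}=(1+\delta)t,\qquad 0\le t\le T.
$$

We claim that $U$ is well defined and that, uniformly in $t\le T$,

$$
\log U+g(KU)\le r^{o(1)},\qquad0\le\partial_t\log U\le r^{o(1)},\qquad0\le\partial_r\log U\le r^{-1+o(1)}. \tag{5}
$$

Let $p>0$. Since $m_c(r)=m_{c'}(r^p)$ for a suitable $c'$,

$$
\liminf_{r\to\infty}\int_{m_c(r)}^{\exp(r^p)}\frac{dz}h\ge T_-.
$$

So for large $r$ the function $U$ is defined, and $\int_U^{\exp(r^p)}dz/h\ge2\delta$. Also $\int_U^{KU}dz/h\le(\log K)/g(U)\to0$. Therefore $KU\le\exp(r^p)$ and

$$
\delta\le\int_{KU}^{\exp(r^p)}\frac{dz}{zg(z)}\le\frac{r^p}{g(KU)}.
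$$

This proves the first bound in (5). The others follow from

$$
\partial_t\log U=(1+\delta)g(U),\qquad\partial_r\log U=g(U)\frac{m_c'(r)}{h(m_c(r))}\le\frac{C_c\,g(U)}r.
$$

Write $U_R(t,x)=U(t,R+|x|)$. For a continuous adapted field $v$, define the stopping time

$$
\tau_R(v)=T\wedge\inf\{t:\ |v(t,x)|>U_R(t,x)\text{ for some }x\}.
$$

**Proposition 7.** *For each $N$ there are $c$ and $R_0$ with the following property. Let $u$ solve (1) with any globally Lipschitz coefficients satisfying (G), with $\varepsilon\le1$ and $\|\varphi\|_{L^2}\le N$. Then for $R\ge R_0$,*

$$
\mathbb P\big(|u|\le U_R\text{ on }[0,T]\times\mathbb R\big)\ge1-R^{-1/\varepsilon}.
$$

*For $\varepsilon=0$ the probability is one. The constants do not depend on the Lipschitz constants.*

*Proof.* Let $\pi_{t,x}$ be the projection of $\mathbb R$ onto $[-U_R(t,x),U_R(t,x)]$. Let $X$ solve the Lipschitz equation

$$
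X=P_tu_0+\mathcal DB+\mathcal S\Sigma,\qquad B=b(\pi X),\qquad\Sigma=\sigma(\pi X).
$$

Then $X=u$ up to $\tau_R(X)$, so it suffices to prove the bound for $X$.

Fix $x_0\in\mathbb Z$. Put $r=R+|x_0|$, $w=\cosh(x-x_0)$ and $\bar U(t)=U(t,r+\sqrt r)$. Let $k=\kappa/\varepsilon$, with the following parameters.

| Type | $\kappa$ | $z_r$ | $\lambda$ |
|---|---|---|---|
| I | $\log r$ | $(\log r)^{1/(2-2\gamma)}$ | $Kz_r^{\gamma-1}$ |
| II | $(\log r)^{1/3}$ | $1$ | $K$ |
| III | $16$ | $1$ | $2K\log^{1/4}\bar U(t)$ |

For large $R_0$ we have $16\le\kappa\le\log r$ and $\nu\le(2+N)\sqrt\kappa$. Set

$$
a=g(\bar U),\qquad\rho(t)=\big(1+h(z_0)+\|u_0\|_\infty\big)\,z_r\,\frac{\bar U(t)}{\bar U(0)}.
$$

Then $\rho'=(1+\delta)a\rho$, $\rho\ge1$ and $\lambda\rho\ge1$.

*Step 1: linearization.* If $|x-x_0|\le\sqrt r$, then $U_R\le\bar U$, and (G) gives

$$
|B|\le a|X|+h(z_0),\qquad|\Sigma|\le\lambda(|X|+z_r).
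$$

In type I we used $(1+|z|)^\gamma\le z_r^{\gamma-1}(z_r+|z|)$.

If $|x-x_0|>\sqrt r$, then $R+|x|\le2|x-x_0|^2$. By (5),

$$
|B|+|\Sigma|\le\exp\big((R+|x|)^{o(1)}\big)\le w.
$$

So the three inequalities assumed in Lemma 4 hold everywhere.

*Step 2: moments.* Condition (4) holds with $\alpha=C$ in type I, and with $\alpha=C(\log r)^{2/3}$ in type II.

In type III it holds with $\alpha=1$ for large $R_0$. To see this, let $v=\log\bar U$. Then $v'\ge Gv$, where $G=\inf_{z\ge\bar U(0)}g(z)/\log z\to\infty$. Hence $v(t)-v(s)\ge\frac12v(t)\min(G(t-s),1)$ for $s\le t$. The left side of (4) is therefore at most

$$
C\sqrt{v(t)}\int_0^Ts^{-1/2}e^{-v(t)\min(Gs,1)}ds\le C\Big(\sqrt{\pi/G}+2\sqrt{Tv(t)}\,e^{-v(t)}\Big)\longrightarrow0.
$$

In all three types, Lemma 4 now gives a constant $c_1$, independent of $c$, such that for $R\ge R_0(c)$,

$$
\rho(t)+\frac{\|X(t,x)\|_k}{w(x)}\le m_{c_1}(r)\frac{\bar U(t)}{\bar U(0)}\le\vartheta\,\bar U(t),\qquad\vartheta:=\frac{m_{c_1}(r)}{m_c(r)}.
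$$

By (5), it follows that $\|B\|_k+\nu\|\Sigma\|_k\le r\vartheta\bar Uw$.

*Step 3: union bound.* Cover $[0,T]\times[x_0,x_0+1]$ by at most $r^9$ rectangles $Q$ with sides at most $r^{-4}$. Let $t_Q$ be the last time in $Q$. Step 2 and Lemma 5 give

$$
\big\|\sup\nolimits_Q|X|\big\|_k\le C_T\vartheta\,\bar U(t_Q).
$$

The derivative bounds in (5) give $\bar U(t_Q)\le2\inf_QU_R$. Hence

$$
\mathbb P(|X|>U_R\text{ somewhere in }Q)\le(2C_T\vartheta)^{\kappa/\varepsilon}.
$$

In the three types, $\vartheta^\kappa$ equals $r^{-\log(c/c_1)}$, $r^{-(c-c_1)}$ and $r^{-16(c-c_1)}$ respectively. Since $\kappa\le\log r$, we can fix $c$ so that $(2C_T\vartheta)^\kappa\le r^{-12}$. The total probability is then at most

$$
\sum_{x_0\in\mathbb Z}(R+|x_0|)^{9-12/\varepsilon}\le R^{-1/\varepsilon}.
$$

If $\varepsilon=0$, use $k=\kappa$. The exceptional event is then deterministic and has probability at most $1/R$, so it is empty. ∎

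## 4. Proof of Theorem 2

Put $k=16/\varepsilon$, or $k=16$ if $\varepsilon=0$. Assume $\|\varphi\|_{L^2}\le N$, so that $\nu\le8+N$.

**Proposition 8 (stability).** *Assume (L), and fix $M,\ell\ge1$ and $q\in[1,2)$. There is a sequence $\omega(n)\to0$, independent of $\varepsilon$ and $\varphi$, with the following property. Let $u_1,u_2$ be solutions on $[0,\tau]$, $\tau\le T$, with coefficients $(b_i,\sigma_i)$ such that*

$$
|b_i-b|+|\sigma_i-\sigma|\le1/n\quad\text{on }[-n,n].
$$

*Suppose that for $t<\tau$,*

$$
|u_i|+|b_i(u_i)|+|\sigma_i(u_i)|\le Me^{|x|},\qquad\Lambda(|u_i|)\le M(1+|x|)^q. \tag{6}
$$

*Then $\big\|\sup_{t\le\tau,\,|x|\le\ell}|u_1-u_2|\big\|_k\le\omega(n)$.*

*Proof.* Let $B=(b_1(u_1)-b_2(u_2))1_{(0,\tau]}$, and define $\Sigma$ likewise. Then $X=\mathcal DB+\mathcal S\Sigma$ equals $u_1-u_2$ up to $\tau$. For large $r$ put

$$
\theta=r^{q/2},\qquad w=\cosh(\theta x),\qquad L=M(1+r)^q,\qquad j(t)=\tfrac12\theta re^{-2Kt}.
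$$

Take $n\ge\max(Me^r,e^{j(0)})$. We use the elementary inequality $y\log_+(1/y)\le jy+e^{-j}$, valid for $y,j\ge0$. For $|x|\le r$ it gives

$$
|B|\le(L+Kj)|X|+(K+2)e^{-j},\qquad|\Sigma|\le L^{1/4}|X|+2e^{-j}.
$$

For $|x|>r$ we have $|B|+|\Sigma|\le4Me^{-(\theta-1)r}w\le e^{-j(0)}w$.

Apply Lemma 4 with $\delta=1$, $a=L+Kj$, $\lambda=L^{1/4}$ and $\rho=(K+2)e^{2Lt-j(t)}$. For $|x|\le\ell$ we obtain

$$
\|X(t,x)\|_k\le C\exp\big(Cr^q-\tfrac12e^{-2KT}r^{1+q/2}\big)=:e_r.
$$

Since $q<2$, we have $e_r\to0$.

Cover $[0,T]\times[-\ell,\ell]$ by $O(\eta^{-2})$ rectangles with sides at most $\eta\le1$. By (6) and Lemma 5, the supremum of $|X|$ over this set has $L^k$ norm at most $C\eta^{-1/8}(e_r+\eta^{1/4})$. Choose $\eta$ small, and then $r$ large. ∎

**Uniqueness.** Given two regular solutions, let $\tau$ be the first time (6) fails, capped at $T$. Proposition 8 applies for every $n$, so the solutions agree up to $\tau$. Almost surely $\tau=T$ for large $M$.

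**Existence.** Choose bounded Lipschitz pairs $(b_n,\sigma_n)$ satisfying (G), with $|b_n-b|+|\sigma_n-\sigma|\le1/n$ on $[-n,n]$. To construct them, freeze $b$ and $\sigma$ outside $[-n,n]$, multiply $b$ by $1-\eta$ for small $\eta$, and approximate it piecewise linearly within $\eta$. This preserves (G) because $h\ge1$.

Let $u_n$ be the corresponding solutions. By (5), condition (6) holds up to $\tau_R(u_n)$, with $q=1$ and $M=M(R)$.

Since $U_R$ grows subexponentially, given $\eta$ and $R$ there are $\ell$ and $\eta'$ with this property: two continuous functions bounded by $U_R$, and within $\eta'$ of each other on $[0,T]\times[-\ell,\ell]$, are within $\eta$ in $\mathcal C$. Propositions 7 and 8 therefore give, for $n'\ge n$,

$$
\mathbb P\big(d(u_n,u_{n'})>\eta\big)\le2R^{-1/\varepsilon}+(\omega(n)/\eta')^{16/\varepsilon}. \tag{7}
$$

So $u_n$ converges in probability in $\mathcal C$ to some $u$. For $\varepsilon=0$ the same argument gives deterministic convergence, uniformly over $\|\varphi\|_{L^2}\le N$.

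The limit inherits the bound of Proposition 7, so almost surely $|u|\le U_R$ for some $R$. By (5) and local uniform convergence,

$$
\sup_{t,x}e^{-|x|}\big(|b_n(u_n)-b(u)|+|\sigma_n(u_n)-\sigma(u)|\big)\to0\quad\text{in probability}. \tag{8}
$$

We can thus pass to the limit in both integrals of the mild equation. By (5) again, $u$ is a regular solution.

**Large deviations.** We use the following case of [LSZ, Theorem 2.8 and Proposition 4.1]. For bounded Lipschitz coefficients, assertion (b) holds, and the skeleton map is continuous from each ball of $L^2$, with its weak topology, into $\mathcal C$.

We showed that $Y_n^\varphi\to Y^\varphi$ uniformly on balls. So $\varphi\mapsto Y^\varphi$ is weakly continuous on balls, and $\{I\le N^2/2\}=\{Y^\varphi:\|\varphi\|_{L^2}\le N\}$ is compact. Letting $n'\to\infty$ in (7), with $R$ arbitrary, gives

$$
\lim_{n\to\infty}\ \sup_{0<\varepsilon\le1}\ \varepsilon\log\mathbb P\big(d(u_n^\varepsilon,u^\varepsilon)>\eta\big)=-\infty. \tag{9}
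$$

For the lower bound, fix $\varphi$ and $\eta$. For large $n$,

$$
\mathbb P(d(u^\varepsilon,Y^\varphi)<3\eta)\ge\mathbb P(d(u_n^\varepsilon,Y_n^\varphi)<\eta)-\mathbb P(d(u_n^\varepsilon,u^\varepsilon)>\eta).
$$

By (9) and the LDP for $u_n^\varepsilon$, the lower limit of $\varepsilon\log$ of the left side is at least $-\frac12\|\varphi\|_{L^2}^2$.

For the upper bound, let $F$ be closed with $\inf_FI>N^2/2$. By compactness, for some $\eta>0$ and all large $n$, the closed $\eta$-neighbourhood of $F$ contains no $Y_n^\varphi$ with $\|\varphi\|_{L^2}\le N$. The LDP for $u_n^\varepsilon$ and (9) give $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in F)\le-N^2/2$. ∎

## 5. Explosion

Assume the hypotheses of Theorem 1. Absorb $\sqrt\varepsilon$ into $\sigma$, and put $z_*=\inf u_0$. Enlarge $K$ and $z_0$ so that $b\ge-K$ and $b=h$ on $[z_0,\infty)$.

In Sections 5.1 and 5.2, $u$ solves the equation with initial datum $u_0$, noise coefficient $\sigma$, and a deterministic drift $\beta(t,x,z)\ge-K$. We assume that $\beta$ is uniformly Lipschitz in $z$ and bounded at $z=0$. No constant will depend on $\beta$.

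### 5.1 One growth step

Fix $\delta\in(0,1)$. For $S\ge1$ put $H=e^{\delta S}$ and $\Gamma=e^{(1-\delta)S}$. Choose a continuous $\psi_0$ with $H1_{[-1/2,1/2]}\le\psi_0\le H1_{[-1,1]}$. On the set

$$
\mathcal R=\big([0,S]\times[-\tfrac12,\tfrac12]\big)\cup\big(\{S\}\times[-2,2]\big),
$$

the function $P_s\psi_0(y)$ is at least a universal constant times $H/\sqrt S$. Fix $S$ so large that $P_s\psi_0\ge2$ on $\mathcal R$ and, if $\gamma<1$, also $\Gamma^{2-2\gamma}\ge4$.

Let $\psi$ solve $\partial_s\psi=\frac12\partial_y^2\psi+(\psi-1)_+$ with $\psi(0)=\psi_0$. Comparison with linear equations gives

$$
1+e^s(P_s\psi_0-1)\le\psi\le e^sP_s\psi_0.
$$

Thus $\psi\ge1+e^s$ on $\mathcal R$. Also, there is $D\ge2$ such that, for $s\le S$, we have $\psi\le D-1$ everywhere and $\psi\le1$ where $|y|\ge D-1$.

Multiply $(z-1)_+$ by Lipschitz cutoffs in $y$ and $z$. This gives a Lipschitz function $f$ with

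$$
\partial_s\psi=\tfrac12\partial_y^2\psi+f(y,\psi),\qquad0\le f(y,z)\le z\,1_{\{|y|\le D,\ 1\le z\le D\}}.
$$

A *step* is a quadruple $(t,x,A,\mu)$, with level $A\ge1$ and rate $\mu\ge1$. It lasts for time $S/\mu$.

- It is *allowed* if $\beta(s,y,z)\ge\mu z-K$ whenever $t\le s<t+S/\mu$, $|y-x|\le D\mu^{-1/2}$ and $A\le z\le DA$.
- It is *ready* if $u(t,y)\ge HA$ for $|y-x|\le\mu^{-1/2}$.
- It *succeeds* if $u(t+S/\mu,y)\ge H\Gamma A$ for $|y-x|\le2\mu^{-1/2}$, and $u(s,y)\ge A$ for $t\le s\le t+S/\mu$ and $|y-x|\le\frac12\mu^{-1/2}$.

A successful step makes the step $(t+S/\mu,x,\Gamma A,\mu')$ ready for every $\mu'\ge\mu/4$. It also makes the two steps $(t+S/\mu,x\pm\mu^{-1/2},\Gamma A,\mu)$ ready.

**Lemma 9.** *For each $T$ there is $C_0$ such that every allowed step ending by time $T+1$ satisfies*

$$
\mathbb P(\text{it is ready but does not succeed})\le C_0(\mu^{-4}+A^{-16}).
$$

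*Proof.* Let $u^0$ be the solution with constant drift $-K$. By Lemma 6, $u\ge u^0$. The moments of $u^0$ are bounded up to time $T+1$. Lemma 5, summed over unit intervals, shows that

$$
\Xi=\sup_y\frac{|u^0(t,y)|}{1+|y-x|}\quad\text{satisfies}\quad\|\Xi\|_{16}\le C.
$$

Let $v$ start at time $t$ from $A\psi_0(\sqrt\mu(y-x))-|u^0(t,y)|$, with noise coefficient $\sigma$ and drift $\mu Af(\sqrt\mu(y-x),z/A)-K$. Since the step is allowed, this drift is at most $\beta$ during the step. On the event that the step is ready, Lemma 6 gives $u\ge v$ during the step.

The rescaled field $V(s,y)=A^{-1}v(t+s/\mu,\,x+y/\sqrt\mu)$ solves

$$
\partial_sV=\tfrac12\partial_y^2V+f(y,V)-\frac K{\mu A}+\mu^{-1/4}\,\frac{\sigma(AV)}A\,\dot W',
$$

where $\dot W'$ is a white noise. Hence $X=V-\psi$ has the form $X_0+\mathcal DB+\mathcal S\Sigma$, with

$$
\|X_0\|_{16}\le\frac CA,\qquad|B|\le C|X|+\frac KA,\qquad|\Sigma|\le C(|X|+\mu^{-1/4}).
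$$

Moreover $|X_0|\le C\Xi/A$ on $[0,S]\times[-2,2]$. Lemma 4 with $\theta=0$, followed by Lemma 5, gives

$$
\Big\|\sup_{[0,S]\times[-2,2]}|X|\Big\|_{16}\le C(\mu^{-1/4}+A^{-1}).
$$

If this supremum is at most $1$, then $V\ge e^s$ on $\mathcal R$. Since $e^S=H\Gamma$, a ready step then succeeds. Markov's inequality completes the proof. ∎

### 5.2 Reaching the first level

**Lemma 10.** *Given $A>0$ and $\eta\in(0,1)$, there are $\Theta>0$ and $t_1\in(0,\eta)$ with the following property. If*

$$
\beta(t,x,z)\ge-K+\frac\Theta{t_1}1_{\{|x-x_0|\le2\}}|\sigma(z)|\qquad\text{for }t<t_1,
$$

*then $u(t_1,\cdot)\ge A$ on $[x_0-1,x_0+1]$ with probability at least $1-\eta$.*

*Proof.* By Lemma 6 we may assume that equality holds, that $u_0\equiv z_*$, and that $x_0=0$. By continuity there is $\eta_0>0$ such that $|\sigma|\ge1/(2K)$ on $[z_*-\eta_0,\infty)$. Choose $\Theta$ with $z_*-\eta_0+\Theta/(4K)\ge A$.

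Put $a=K\Theta/t_1$. Split the drift into a part bounded by $a|u|$ and a part bounded by $K+a$. The second part contributes at most $K+K\Theta$ to the mild equation, and we include it in $X_0$. Lemma 4 with $\rho=C_\Theta e^{2at}$ bounds $\|u\|_{16}$ on $[0,t_1]\times\mathbb R$, uniformly in $t_1\le1$.

Let $Z=\mathcal S\sigma(u)$. Lemma 5, on $O(1/t_1)$ rectangles with sides at most $t_1$, gives

$$
\Big\|\sup_{[0,t_1]\times[-2,2]}|Z|\Big\|_{16}\le C_\Theta\,t_1^{1/4-1/16}.
$$

So for small $t_1$, with probability at least $1-\eta$, we have $|Z|+Kt_1\le\eta_0$ on this set. On that event the mild equation gives $u\ge z_*-\eta_0$ there, and hence $|\sigma(u)|\ge1/(2K)$.

For $s\le1$ we have $P_s1_{[-2,2]}\ge\frac12$ on $[-1,1]$. Using the mild equation again, $u(t_1,x)\ge z_*-\eta_0+\Theta/(4K)\ge A$ for $|x|\le1$. ∎

### 5.3 Planting a peak

**Proposition 11.** *For each $\delta\in(0,1)$ there is $c_\delta>0$ such that the following holds. If $t_0>0$ and*

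$$
t_*:=t_0+\frac{T(c_\delta t_0^{1/3})}{1-\delta}<\infty,
$$

*then almost surely $\underline u=\infty$ on $(t_*,\infty)\times\mathbb R$.*

*Proof.* Fix $T>t_*+4$ and $\eta\in(0,1)$. Put $A_i=\Gamma^iA_0$, where $A_0=\mu_*\ge\max(z_0,z_*,S/\eta)$ is so large that

$$
C_0(T+1)\mu_*^{-3}+C_0\sum_{i\ge0}(2i+1)A_i^{-16}\le\eta. \tag{10}
$$

Take $\Theta$ and $t_1$ from Lemma 10, for the level $HA_0$. Let $R$ be large and put $\ell=R^{1/5}$.

We build a deterministic schedule of consecutive steps, centred at $0$, together with a deterministic control $\zeta(t,x)\ge0$. For $t<t_1$, set $\zeta=(\Theta/t_1)1_{\{|x|\le2\}}$. The steps begin at time $t_1$.

*Phase 1: the control builds a peak.* For $0\le i<n$, with $n$ chosen below, use level $A_i$ and rate

$$
\mu_i=\min(4^{n-i}\mu_*,\ nS/t_0).
$$

Then $\mu_{i+1}\ge\mu_i/4$ and $\mu_{n-1}\le4\mu_*$. The phase lasts at most $t_0+S/(3\mu_*)\le t_0+\eta$. During step $i$, set

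$$
\zeta=KD\mu_iA_i^{1-\gamma}\,1_{\{|x|\le D\mu_i^{-1/2}\}}.
$$

After this phase, set $\zeta=0$. With $C_1=2K^2D^3S$, we have

$$
\|\zeta\|_{L^2}^2-\frac{4\Theta^2}{t_1}=C_1\sum_{i<n}\mu_i^{1/2}A_i^{2-2\gamma}\le
\begin{cases}C_1\mu_*^{1/2}A_n^{2-2\gamma},&\gamma<1,\\ C_1n^{3/2}(S/t_0)^{1/2},&\gamma=1.\end{cases}
$$

For $\gamma<1$ we used $\Gamma^{2-2\gamma}\ge4$.

Let $n$ be the largest integer for which the right side is at most $\frac13\log\ell$. Then $n\to\infty$ as $R\to\infty$. For large $R$, all $\mu_i\ge\mu_*$, and

$$
\|\zeta\|_{L^2}^2\le\tfrac12\log\ell,\qquad A_{n-1}\ge m_c(R), \tag{11}
$$

with $c>0$ independent of $R$.

If $\gamma=1$, then $n\sim(t_0/S)^{1/3}(\log R/(15C_1))^{2/3}$. So we may take $c=c_\delta t_0^{1/3}$, with $c_\delta$ depending only on $\delta$ and $K$. If $\gamma<1$, the function $T(\cdot)$ is constant, and we put $c_\delta=1$. In both cases $t_*=t_0+T(c)/(1-\delta)$.

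From now on, let $R\to\infty$ along a sequence on which $\int_{m_c(R)}^{e^R}dz/h\to T(c)$. This integral is at least $(R-\log m_c(R))/g(e^R)$. Hence $g(e^R)\ge\ell^4$ for large $R$.

*Phase 2: the drift amplifies the peak.* Let $n'$ be the first $i\ge n$ with $g(A_i)\ge\ell^4$. For $n\le i<n'$, use level $A_i$ and rate $\mu_i=g(A_i)$. These rates are nondecreasing, and they exceed $\mu_*$ for large $R$. All these levels are below $e^R$.

Since $\int_{A_{i-1}}^{A_i}dz/h\ge(1-\delta)S/g(A_i)$, for large $R$ the phase lasts at most

$$
\frac1{1-\delta}\int_{m_c(R)}^{e^R}\frac{dz}h\le\frac{T(c)}{1-\delta}+\eta.
$$

*Phase 3: the peak spreads.* Use the constant rate $\ell^4$. Generation $p\ge0$ consists of $2p+1$ simultaneous steps of level $A_{n'+p}$, centred at the points $i\ell^{-2}$ with $|i|\le p$. Success of one generation makes the next one ready. Continue until time $T$ is passed, which takes $O(\ell^8)$ steps in all.

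Generation $\lceil2\ell^3\rceil$ begins within time $O(1/\ell)\le\eta$ of the start of this phase. From then on, the intervals of radius $\frac12\ell^{-2}$ around the centres cover $[-2\ell,2\ell]$, and the levels exceed $\ell$.

*The planted measures.* The schedule is finite. So we can choose $N$ such that the truncation (2) satisfies $b_N\ge b-1$ on $[A,DA]$ for every level $A$ used. Let $u$ be the solution with drift $b_N$, and put

$$
E_R=\{u\ge\ell\text{ on }[t_*+4\eta,T]\times[-\ell,\ell]\}.
$$

Let $x_1,\dots,x_J$ be the multiples of $3D$ in $[0,\ell]$, so that $J\ge\ell/(3D)$. The translates $\zeta_j(t,x)=\zeta(t,x-x_j)$ have disjoint supports. With the convention $\operatorname{sgn}0=1$, define

$$
\mathcal E_j=\exp\Big(\iint\zeta_j\operatorname{sgn}\sigma(u)\,dW-\tfrac12\|\zeta\|_{L^2}^2\Big),\qquad d\mathbb Q_j=\mathcal E_j\,d\mathbb P.
$$

By Girsanov's theorem, under $\mathbb Q_j$ the field $u$ solves the equation with a new white noise and drift $\beta=b_N+\zeta_j|\sigma|$.

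For this drift, every step of the schedule translated by $x_j$ is allowed. Indeed, let $A\le z\le DA$. In Phase 1, $\zeta_j|\sigma(z)|\ge D\mu A\ge\mu z$ on the required region. In Phases 2 and 3, $\mu\le g(A)$, so $b_N(z)\ge zg(z)-1\ge\mu z-K$.

By Lemma 10, the first step is ready with $\mathbb Q_j$-probability at least $1-\eta$. If it is ready and no ready step fails, then all steps succeed and $E_R$ occurs.

In Phases 1 and 2 we have $\sum\mu_i^{-4}\le\mu_*^{-3}\sum\mu_i^{-1}\le(T+1)\mu_*^{-3}$. In Phase 3 the corresponding sum is $O(\ell^{-8})$. At most $2i+1$ steps have level $A_i$. Lemma 9 and (10) therefore give

$$
\mathbb Q_j(E_R^c)\le2\eta+O(\ell^{-8})\quad\text{for every }j.
$$

*Removing the planting.* The stochastic integrals in the $\mathcal E_j$ are orthogonal martingales with deterministic brackets. Hence $\mathbb E[\mathcal E_i\mathcal E_j]=1$ for $i\ne j$. By (11), $\mathbb E[\mathcal E_j^2]=e^{\|\zeta\|_{L^2}^2}\le\sqrt\ell$. So the average $\bar{\mathcal E}=J^{-1}\sum_j\mathcal E_j$ has mean one and variance at most $3D/\sqrt\ell$. Consequently

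$$
\mathbb P(E_R^c)\le\frac1J\sum_j\mathbb Q_j(E_R^c)+\mathbb E|1-\bar{\mathcal E}|\le2\eta+o(1).
$$

With probability at least $1-2\eta$, infinitely many of the events $E_R$ occur. Since $\underline u$ dominates every truncated solution, $\underline u=\infty$ on $[t_*+4\eta,T]\times\mathbb R$ on that event. Let $\eta\to0$ and then $T\to\infty$. ∎

## 6. Proof of Theorem 1

Absorb $\sqrt\varepsilon$ into $\sigma$. Let $u_n$ be the solution with the drift $b_n$ from (2). By Lemma 6, the sequence $u_n$ increases.

**Minimality.** Let $v$ be any solution on $[0,\tau]$. Let $\tau_M$ be the first time that $|v|+|b(v)|+|\sigma(v)|\le Me^{|x|}$ fails, capped at $\tau$. Up to $\tau_M$, the field $v$ solves the Lipschitz equation with drift

$$
b_n(z)+(b-b_n)(v(t,x))\,1_{(0,\tau_M]}(t)\ \ge\ b_n(z).
$$

Local uniqueness and Lemma 6 give $v\ge u_n$ up to $\tau_M$. Letting $M\to\infty$ and $n\to\infty$ gives $v\ge\underline u$ on $[0,\tau]$.

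**Part (a).** After enlarging $z_0$, all the pairs $(b_n,\sigma)$ satisfy (G). So Proposition 7 applies uniformly in $n$. Up to $\tau_R(u_n)$, the coefficients $b_n(u_n)$ and $\sigma(u_n)$ are bounded by $C_Re^{|x|}$. The increment bounds in Lemma 5 then show that $(u_n)$ is tight for local uniform convergence on $[0,T]\times\mathbb R$.

By tightness and monotonicity, $u_n(t,x)$ has an almost surely finite limit at each point. Together with equicontinuity in probability, this gives local uniform convergence in probability. By monotonicity the convergence is almost sure.

Thus $\underline u$ is continuous and inherits the bound of Proposition 7, so its paths lie in $\mathcal C$. As in (8), we can pass to the limit in the mild equation.

**Part (b).** We have $T(c)\le T_+$ for every $c$. Letting $t_0\to0$ and $\delta\to0$ in Proposition 11 gives $\underline u=\infty$ on $(T_+,\infty)\times\mathbb R$.

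If $T_-<\infty$, choose $c$ with $T(c)<\infty$, and apply Proposition 11 with $\delta=\frac12$ and $t_0=(c/c_\delta)^3$.

**Part (c).** This follows from (a), (b) and minimality. The two formulas for $T^*$ are obtained by substituting $r=m_1(R)$ in $T(1)$. ∎
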